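\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand\rmlabel{\upshape({\itshape\roman*\,\/})}
\newcommand\alabel{\upshape({\itshape\alph*\,\/})}
\newcommand\cch{\mathcal H}
\newcommand\ccc{\mathcal C}
\newcommand\ccb{\mathcal B}
\newcommand\ccp{\mathcal P}
\newcommand\cct{\mathcal T}
\newcommand\eps{\varepsilon}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\renewcommand\phi{\varphi}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title[Hamiltonian $\ell$-cycles forced by large $d$-degree]{Hamiltonian $\ell$-cycles forced by large $d$-degree\\ -- the divisible case --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic minimum $d$-degree threshold for Hamiltonian $\ell$-cycles in $k$-uniform hypergraphs when $k-\ell$ divides $k$, $k-d\geq C(k-\ell)^2$, and $k$ is large in terms of $k-d$. The threshold is attained by a construction of Han and Zhao. Without the assumption that $k$ is large, and in particular for vertex degrees, we determine the distance of the threshold from $1$ up to an absolute constant factor.
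\end{abstract}

\keywords{hypergraphs, Hamiltonian cycles, degree conditions, isoperimetry}
\subjclass[2020]{05C65 (primary), 05C45 (secondary)}

\maketitle

\section{Introduction}

Let $\cch$ be a $k$-uniform hypergraph on $n$ vertices. For $1\le d<k$, its \emph{minimum $d$-degree} $\delta_d(\cch)$ is the least number of edges containing a set of $d$ vertices. For $1\leq\ell<k$, a \emph{Hamiltonian $\ell$-cycle} consists of a cyclic ordering of all vertices and $n/(k-\ell)$ edges that are intervals in this ordering, each starting $k-\ell$ places after the previous one. An \emph{$\ell$-path} is defined likewise from a linear ordering of some of the vertices. The \emph{threshold} $h_d(k,\ell)$ is the infimum of all $\delta$ such that $\delta_d(\cch)\geq\delta\binom n{k-d}$ forces a Hamiltonian $\ell$-cycle whenever $n$ is a sufficiently large multiple of $k-\ell$. Throughout we write
\[
 s=k-\ell\qquad\text{and}\qquad r=k-d.
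\]

The problem of finding these thresholds goes back to Katona and Kierstead~\cite{KK}. For $d=k-1$ it was solved in a series of papers that includes those of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS} and of K\"uhn, Mycroft, and Osthus~\cite{KMO}, and the answer depends on whether $s$ divides $k$. Bastos, Mota, Schacht, Schnitzer, and Schulenburg~\cite{B1,B2} obtained the exact degree condition for $d=k-2$ and $\ell<k/2$. Lang and Sanhueza-Matamala~\cite{LSloose} developed a general framework for the case $s\nmid k$ and found $h_{k-2}(k,\ell)$ in this case.

We study the \emph{divisible case} $s\mid k$. Its most familiar instance is that of tight cycles, where $s=1$. Here the threshold is $5/9$ for $r=2$ (see~\cite{RRRSS,PRRS,LStight}) and $5/8$ for $r=3$ (see~\cite{LSV}). Recently Lin, Wang, Zhang, and Zhou~\cite{LWZZ} used an isoperimetric inequality of Harper~\cite{Harper99} to prove the following result, in fact for a somewhat larger range of $k$.

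\begin{theorem}\label{thm:tight}
For odd $r$ and $k\geq 2r$ we have $h_{k-r}(k,k-1)=1-2^{-r}\binom r{(r-1)/2}$.\qed
\end{theorem}

Much less is known for divisors $s\geq2$. H\`an, Han, and Zhao~\cite{HHZ} treated $\ell=k/2\leq d$. Lang and Sanhueza-Matamala~\cite{LSloose} bounded the threshold by one for tight cycles in uniformity $k/s$. Their bound gives $h_d(k,\ell)=1/2$ for $d\geq\ell$, but for $r$ much larger than $s$ it cannot be better than $1-O(\sqrt{s/r})$.

The relevant lower bound comes from a construction of Han and Zhao~\cite{HZ}. Put
\begin{equation}\label{eq:w}
 w_r=w_{r,s}=\min_{0\le p\le 1}\ \max_{a\in\mathbb Z}\ \PP\bigl(a\leq\Bin(r,p)<a+s\bigr).
\end{equation}
Taking $p=1/2$ shows that $w_r\leq s/\sqrt r$. Let $p\in(0,1)$ attain the minimum, let $A$ be a set of $\lfloor pn\rfloor$ vertices, and put $j=\lceil pk\rceil$. Take as edges all $k$-sets $e$ with $|e\cap A|<j$ or $|e\cap A|\geq j+s$. The minimum $d$-degree is at least $(1-w_r-o(1))\binom nr$. Edges of the two kinds share fewer than $\ell$ vertices, so a Hamiltonian $\ell$-cycle could use only one kind. However, if $s\mid k$, then the average of $|e\cap A|$ over the cycle is $k|A|/n$, which lies strictly between $j-1$ and $j+s$. Hence
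\begin{equation}\label{eq:lower}
 h_d(k,\ell)\geq 1-w_{r,s}.
\end{equation}
For tight cycles, equality was conjectured in~\cite{LStight}. We show that the construction is optimal for every divisor $s$, provided that $r$ and $k$ are large.

\begin{theorem}[Main Result]\label{thm:main}
There is an absolute constant $C$ with the following property. For all $s\geq1$ and $r\geq Cs^2$ there exists $k_0$ such that every multiple $k\geq k_0$ of $s$ satisfies
\[
 h_{k-r}(k,k-s)=1-w_{r,s}.
\]
\end{theorem}

The assumption $r\geq Cs^2$ is best possible up to the value of $C$. Indeed, in the divisible case the threshold is always at least $1/2$ (see~\cite{KMO}), while $w_{r,s}>1/2$ if $s/\sqrt r$ is large. Our proof uses compactness and gives no explicit $k_0$, and we do not determine the threshold for smaller $k$. We do obtain the correct order of $1-h_d(k,\ell)$ for all $k$, including the case $d=1$.

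\begin{theorem}\label{thm:order}
There is an absolute constant $C$ such that, whenever $k>r\geq Cs^2$ and $s\mid k$,
\[
 1-\frac{s}{\sqrt r}\leq h_{k-r}(k,k-s)\leq 1-\frac{s}{C\sqrt r}.
\]
\end{theorem}

Section~\ref{sec:overview} reduces both theorems to a statement about components (Lemma~\ref{lem:main}) and introduces the isoperimetric tool behind it (Lemma~\ref{lem:link}). We prove this tool in Section~\ref{sec:link} and the statement about components in Section~\ref{sec:main}. The cycle itself is constructed in Section~\ref{sec:embed}.

\section{Overview}\label{sec:overview}

From now on $s$ divides $k$. An \emph{ordered edge} is a $k$-tuple whose entries form an edge. We split the $k$ positions into $k/s$ consecutive \emph{blocks} of length $s$, and call two ordered edges \emph{adjacent} if they agree outside one block. A \emph{component} is a connected component of this graph. For a component $\ccc$, let $E(\ccc)$ be the set of edges having an ordering in $\ccc$. The \emph{shift} of an ordered edge is obtained by moving its first block to the end.

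\begin{lemma}[Main Lemma]\label{lem:main}
There is an absolute constant $C\geq100$ such that the following holds for $k>r\geq Cs^2$. Suppose that either
\begin{enumerate}[label=\alabel]
\item\label{case:a} $\delta=1-w_r$ and $k$ is sufficiently large in terms of $r$, or
\item\label{case:b} $\delta=1-s/(C\sqrt r)$.
\end{enumerate}
Let $\eta>0$ and let $n$ be sufficiently large. Then every $k$-uniform hypergraph $\cch$ on $n$ vertices with $\delta_d(\cch)\geq(\delta+\eta)\binom nr$ has a component $\ccc$ such that
\begin{enumerate}[label=\rmlabel]
\item\label{it:dense} $|E(\ccc)|\geq\frac15\binom nk$,
\item\label{it:shift} $\ccc$ contains an ordered edge together with its shift,
\item\label{it:space} $E(\ccc)$ has a perfect fractional matching on every set of at least $(1-\frac1{100k})n$ vertices.
\end{enumerate}
\end{lemma}

Theorems~\ref{thm:main} and~\ref{thm:order} follow from~\eqref{eq:lower}, the Main Lemma, and the next result, which is proved by the absorbing method.

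\begin{lemma}[Embedding Lemma]\label{lem:embed}
Let $\delta\geq9/10$. If the conclusion of Lemma~\ref{lem:main} holds for every $\eta>0$ and all sufficiently large $n$, then $h_d(k,\ell)\leq\delta$.
\end{lemma}

The construction of Han and Zhao suggests that above the threshold one can travel through $\cch$ by replacing at most $s$ vertices at a time. For $s\geq2$ this is not enough. To stay in a component, each replaced set has to fit into a block, and two overlapping replacements may be incompatible with every ordering. We therefore carry out successive replacements on disjoint sets of positions, for which there is room when $k$ is large. This deals with all but an $\eps$-fraction of a typical link. Since $\eta$ may be far smaller than $\eps$, we then need an exact isoperimetric statement that tolerates such an error.

A \emph{product space} of dimension $m$ is a product $X=X_1\times\dots\times X_m$ of finite sets with a product probability measure $\nu=\nu_1\times\dots\times\nu_m$ and the Hamming distance. The \emph{clusters} of a subset of $X$ are its connected components when points at distance at most $s$ are joined. Two subsets of a set $E$ of tuples are \emph{linked in $E$} if there are a path in $E$ between them and two disjoint sets $S,S'$ of at most $s$ coordinates each, such that every step of the path changes a single coordinate, or only coordinates in $S$, or only coordinates in $S'$.

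\begin{lemma}[Linking Lemma]\label{lem:link}
If $w_r\leq1/5$, then there exists $\eps>0$ such that the following holds for every product space $(X,\nu)$ of dimension $r$. From each $E'\subset X$ with $\nu(E')>1-w_r-\eps$ one can select a cluster $K(E')$ with these properties.
\begin{enumerate}[label=\alabel]
\item\label{link:a} $\nu(E'\setminus K(E'))\leq1/2$.
\item\label{link:b} Let $E_z'\subset E_z\subset X$ satisfy $\nu(E_z)>1-w_r$ and $\nu(E_z\setminus E_z')\leq\eps$ for $z=0,1$. Then $K(E_0')\times\{0\}$ and $K(E_1')\times\{1\}$ are linked in $E=(E_0\times\{0\})\cup(E_1\times\{1\})$.
\end{enumerate}
\end{lemma}

\section{Proof of the Linking Lemma}\label{sec:link}

We first solve an extremal problem in which overlapping replacements are allowed, and we determine its cases of equality. The Linking Lemma then follows by a perturbation argument. The idea of reducing an isoperimetric problem in a Hamming graph to a biased cube by varying the measure is due to Harper~\cite{Harper99}.

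Write $b_m(j)=\PP(\Bin(m,p)=j)$. We shall use the identities
\begin{equation}\label{eq:bin}
 b_{m-1}(j-1)=\frac{j\,b_m(j)}{mp},\qquad b_{m-1}(j)=\frac{(m-j)\,b_m(j)}{m(1-p)}
\end{equation}
and
\begin{equation}\label{eq:der}
 \frac{d}{dp}\PP\bigl(a\leq\Bin(m,p)\leq a'\bigr)=m\bigl(b_{m-1}(a-1)-b_{m-1}(a')\bigr).
\end{equation}
Unless it vanishes identically, the right-hand side of~\eqref{eq:der} has at most one zero in $(0,1)$, where it changes from positive to negative. A \emph{window} is an interval of $s$ integers. Note that $w_m=1$ for $m<s$, and put $w_{-1}=1$.

\begin{lemma}\label{lem:windows}
Let $m\geq s$. Then $w_m<w_{m-1}$. If $p$ attains the minimum defining $w_m$, then $0<p<1$ and $\Bin(m,p)$ has exactly two heaviest windows, which are consecutive.
\end{lemma}

\begin{proof}
As $w_m<1$, we have $0<p<1$. By strict log-concavity there are at most two heaviest windows, and if there are two, they are consecutive. By~\eqref{eq:der} the probability of such a window has no local minimum in $(0,1)$, so there must be two. The probability of a window for $\Bin(m+1,p)$ is a proper convex combination of those of two consecutive windows for $\Bin(m,p)$. Thus $\Bin(m+1,p)$ has a unique heaviest window, of probability $w_m$. Hence $p$ is not optimal for $m+1$, and $w_{m+1}<w_m$.
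\end{proof}

We call the elements of the sets $X_i$ \emph{letters}, and all measures on $X$ are product measures. A \emph{height function} is a $1$-Lipschitz map $\phi\colon X\to\{0,\dots,s+1\}$. Points of height $0$ are \emph{blue}, points of height $s+1$ are \emph{red}, and the other points form the \emph{wall}. Let $\beta(\phi,\nu)$ be the measure of the wall.

In dimension $m$ we call $\nu$ \emph{red} (\emph{blue}) for $\phi$ if a continuous path of measures with $\beta<w_{m-1}$ joins it to the point mass at a red (blue) point. Since $\beta$ is affine in each $\nu_i$, we can move the $\nu_i$ to point masses one after another without increasing $\beta$. So every measure with $\beta<w_{m-1}$ has a colour. It also shares its colours with all nearby measures. We will see that the colour is unique.

A \emph{pair} $(\phi_0,\phi_1,\nu)$ consists of two height functions on the same product space. Fix $c\in\{0,1\}$ and real functions $g_0,g_1$. For the next lemma we consider only pairs with $\phi_1\leq\phi_0+c$, and we define their \emph{value} by
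\[
 v=\bigl(\EE_\nu\, g_0(\phi_0),\ \EE_\nu\, g_1(\phi_1)\bigr).
\]
Values are compared entrywise. A class $\ccb$ of $m$-dimensional pairs with $v\leq0$ is \emph{stable} if no $\nu_i$ is a point mass in any of its members, and it is closed under adding or deleting letters of measure zero, moving $\nu$ along paths on which $v\le0$, and taking limits of $\nu$.

A \emph{move} adds letters of measure zero to one $X_i$, changes $\nu_i$ without increasing $v$, and deletes letters of measure zero. By linear interpolation, moves do not leave a stable class. A pair is \emph{symmetric} if $X=\{0,1\}^m$, all $\nu_i(1)$ equal some $p\in(0,1)$, and $\phi_0,\phi_1$ are non-decreasing functions of the number of ones.

\begin{lemma}\label{lem:sym}
On a non-empty stable class, the larger entry of $v$ attains a minimum. Every minimiser can be made symmetric by finitely many moves.
\end{lemma}

\begin{proof}
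We first reduce any member to a monotone pair on $\{0,1\}^m$, treating the coordinates in turn. For $t\in(0,1)$ add a letter to $X_i$ at which $\phi_z$ takes, on each line in direction $i$, the $t$-quantile of its values on that line. This gives finitely many distinct letters, and they are linearly ordered. Taking quantiles preserves the Lipschitz condition, the inequality $\phi_1\leq\phi_0+c$, and monotonicity in the earlier coordinates. Choosing $t$ uniformly leaves $v$ unchanged.

Now $v$ lies in the convex hull of the values obtained by conditioning on a new letter. Moving in direction $(-1,-1)$ to the boundary of this hull, we may keep only two of the letters. There are finitely many choices of $\phi_0,\phi_1$ on $\{0,1\}^m$, so the minimum is attained.

Given a minimiser, consider the monotone pairs on $\{0,1\}^m$ reachable from it by moves, and take one for which $\sum_x(\phi_0(x)+\phi_1(x))$ is least. Put $p_i=\nu_i(1)\in(0,1)$. Write $\phi^{00},\phi^{01},\phi^{10},\phi^{11}$ for the restrictions of $(\phi_0,\phi_1)$ obtained by fixing the first two coordinates. Add letters $-$ and $+$ to $X_1$, with
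\[
 \phi^{-0}=\phi^{00},\quad \phi^{-1}=\min(\phi^{01},\phi^{10}),\quad
 \phi^{+0}=\max(\phi^{01},\phi^{10}),\quad \phi^{+1}=\phi^{11}.
\]
By monotonicity the extended functions are $1$-Lipschitz, and $\phi_1\le\phi_0+c$ still holds. Let $v^u$ be the value conditioned on the letter $u\in X_1$. At every point the minimum and the maximum are a rearrangement of $\phi^{01}$ and $\phi^{10}$. Hence, for some vector $\Delta$,
\[
 v^-=v^0-p_2\Delta\qquad\text{and}\qquad v^+=v^1+(1-p_2)\Delta.
\]
If $\Delta$ and $v^1-v^0$ were linearly independent, then $v=(1-p_1)v^0+p_1v^1$ would be interior to the convex hull of the four values, and both entries of $v$ could be decreased. So $v^-,v^0,v^1$ are collinear, and $v$ lies in $[v^-,v^0]$ or in $[v^-,v^1]$. We may therefore keep only the letters $-,0$ or only the letters $-,1$. This decreases our sum unless $\phi^{01}\leq\phi^{10}$. The argument applies to any ordered pair of coordinates, so $\phi_0$ and $\phi_1$ depend only on the number of ones.

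Suppose that $p_1\neq p_2$. The value is an affine function of $(e_1,e_2)=(p_1+p_2,p_1p_2)$, and this point can be perturbed in every direction. By minimality the affine function is singular, so it is constant on a line through $(e_1,e_2)$. The function $(p_1-p_2)^2=e_1^2-4e_2$ is convex on this line. Following a direction in which it does not decrease, we keep $v$ fixed until $p_1$ or $p_2$ lies in $\{0,1\}$. This contradicts stability.
\end{proof}

An $m$-dimensional pair is \emph{critical} if $\phi_1\leq\phi_0+1$, both numbers $\beta_z=\beta(\phi_z,\nu)$ are at most $w_m$, and $\nu$ is blue for $\phi_0$ and red for $\phi_1$. We regard such a pair as a single function $\phi(x,z)=\phi_z(x)$ of $m+1$ coordinates.

Let $m\geq s$, let $p$ be optimal for $w_m$, and let $[a-1,a+s-2]$ and $[a,a+s-1]$ be the heaviest windows, so that
\begin{equation}\label{eq:tie}
 b_m(a-1)=b_m(a+s-1)>0.
\end{equation}
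When letters are given \emph{types} $0$ and $1$, the \emph{level} of a tuple is the sum of its types, where $z$ is its own type. We call a pair \emph{binomial} if, for some such $p$ and $a$, the letters of positive measure can be given types so that type $1$ has measure $p$ in each coordinate, and a point $(x,z)$ with $\nu(x)>0$ is blue exactly if its level is less than $a$ and red exactly if its level is at least $a+s$.

In a binomial pair $\beta_0=\beta_1=w_m$. Shifting mass $u$ from type $0$ to type $1$ in one coordinate changes $\beta_z$ by $u\gamma_z$. By~\eqref{eq:bin} and~\eqref{eq:tie},
\begin{equation}\label{eq:slope}
 \gamma_0=b_{m-1}(a-1)-b_{m-1}(a+s-1)>0\qquad\text{and}\qquad(1-p)\gamma_0+p\gamma_1=0.
\end{equation}

When working with a binomial pair, we give $z=1$ probability $p$. For any set of coordinates, a \emph{chain} starts with letters of type $0$ and replaces them one at a time by letters of type $1$, using only letters of positive measure. If the letters and the order are chosen at random, the point of the chain at level $j$ is a random point conditioned on its level being $j$. The following holds because the chains define a connected bipartite graph between any two levels.
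\begin{itemize}
\item[$(*)$] If a set contains exactly one of the points at levels $j$ and $j'$ of every chain, then it contains one of these levels and avoids the other.
\end{itemize}

\begin{lemma}\label{lem:critical}
The following holds in every dimension $m$.
\begin{enumerate}[label=\alabel]
\item\label{crit:a} No measure is both red and blue for the same height function.
\item\label{crit:b} Critical pairs exist only if $m\geq s$, and all of them are binomial.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lipschitz condition gives~\ref{crit:a} for $m\leq s$ and~\ref{crit:b} for $m<s$. Let $m\geq s$, and assume~\ref{crit:a} in dimension $m$ and~\ref{crit:b} in dimension $m-1$. We prove~\ref{crit:b} in dimension $m$ and then~\ref{crit:a} in dimension $m+1$.

The critical pairs form a stable class with $c=1$ and $v=(\beta_0-w_m,\beta_1-w_m)$. Indeed, the closure properties follow from~\ref{crit:a} and $w_m<w_{m-1}$. If some $\nu_i$ were a point mass, deleting that coordinate would give a critical pair of dimension $m-1$ with $\beta_z<w_{m-1}$, which is impossible. It suffices to show that every minimiser is binomial, for then the minimum is $0$ and every critical pair is a minimiser.

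First consider a symmetric critical pair. Let $a-1$ be the last blue level of $\phi_0$ and let $a^*+s$ be the first red level of $\phi_1$. From $\phi_1\leq\phi_0+1$ we get $a^*\geq a-1$. Let $[j,j+s-1]$ be any heaviest window, and note that it lies in $[0,m]$. We claim that $j\leq a$.

Suppose that $j>a$, and let $[a,a']$ be the wall of $\phi_0$. If $a'\geq j+s-1$, then $\beta_0>w_m$. Otherwise $b_m(j-1)\leq b_m(j+s-1)$ and log-concavity give $b_m(a)\leq b_m(a'+1)$. By~\eqref{eq:bin} and~\eqref{eq:der}, the wall does not gain measure as $p$ increases to $1$. So $\nu$ is red for $\phi_0$, a contradiction.

Symmetrically $j\geq a^*$, and thus $j\in\{a^*,a\}$. One of the two walls therefore contains a heaviest window, which forces $p$ to be optimal. By Lemma~\ref{lem:windows} there are two choices for $j$. Hence $a^*=a-1$, the walls are exactly the two heaviest windows, and the pair is binomial.

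By Lemma~\ref{lem:sym} it remains to show that a critical pair is binomial if one move, in coordinate $i$ say, makes it binomial. Both pairs are restrictions of one function $\phi$. On the support of the binomial pair, a point at level $j\in[a-1,a+s]$ has height $j-a+1$, since $\phi$ increases by at most one at each step of a chain.

Take any letter $u\in X_i$ and consider $\phi(u,\cdot)$ on the support of the other $m$ coordinates, including $z$. Comparing $u$ with letters of both types shows that a point at level $j\in[a-1,a+s-1]$ has height $j-a+1$ or $j-a+2$. Lower points have height at most $1$ and higher points have height at least $s$. Moreover, no chain is blue at level $a-1$ and red at level $a+s-1$. So on every chain the wall contains one of the two heaviest windows, and the wall of $\phi(u,\cdot)$ has measure at least $w_m$. By~$(*)$, equality holds only if $u$ gives the same colouring as a letter of type $0$ or of type $1$.

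Before the move we have $(1-p)\beta_0+p\beta_1\leq w_m$, so equality holds for all letters of positive measure, and we give them the corresponding types. By~\eqref{eq:slope} and $\beta_0,\beta_1\leq w_m$, type $1$ has measure exactly $p$. This proves~\ref{crit:b}.

Finally let $\phi$ have dimension $m+1$. If $\beta(\phi,\nu\times\nu_{m+1})<w_m$, then $\beta(\phi(\cdot,u),\nu)<w_m$ for some $u\in X_{m+1}$. By~\ref{crit:b}, the colour of $\nu$ for $\phi(\cdot,u)$ is the same for all such $u$. This colour is a locally constant function of $\nu\times\nu_{m+1}$, and at a point mass it is the colour of the point. So~\ref{crit:a} holds in dimension $m+1$.
\end{proof}

\begin{lemma}\label{lem:majority}
If $\nu$ is blue for $\phi$, then the red points have measure at most $1/2$. The same holds with the colours exchanged.
\end{lemma}

\begin{proof}
Take a counterexample of least dimension $m$, with wall measure $\beta^*<w_{m-1}$ and red measure $\rho^*>1/2$. Consider all pairs with $\phi_1\leq\phi_0$ such that $\nu$ is blue for $\phi_0$, $\beta(\phi_0,\nu)\leq\beta^*$, and the red points of $\phi_1$ have measure at least $\rho^*$. By the minimality of $m$ they form a stable class, so one of them is symmetric. Let $[a,a']$ be the wall of its function $\phi_0$. Since $\PP(\Bin(m,p)\leq\lceil mp\rceil)\geq1/2$, we have $a'<mp$, and hence $b_{m-1}(a-1)\leq b_{m-1}(a')$. By~\eqref{eq:der}, increasing $p$ to $1$ shows that $\nu$ is red for $\phi_0$, a contradiction.
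\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
Let $\eps<w_{r-1}-w_r$. Move $\nu$ to a point mass without decreasing $\nu(E')$, and let $K=K(E')$ be the cluster of that point. For the height function $\phi_K=\max\{0,s+1-\operatorname{dist}(\cdot,K)\}$, the red set is $K$, all of $E'\setminus K$ is blue, and $\nu$ is red. So~\ref{link:a} follows from Lemma~\ref{lem:majority}.

Suppose that~\ref{link:b} fails for a sequence $\eps\to0$. In each counterexample put $K_z=K(E_z')$, $\phi_1=\phi_{K_1}$, and $\phi_0=s+1-\phi_{K_0}$. As a single step does not link the two clusters, $\operatorname{dist}(K_0,K_1)\geq s$, and so $\phi_1\leq\phi_0+1$. Let $F$ and $G$ be the sets reached in $E$ from $K_1\times\{1\}$ and $K_0\times\{0\}$, respectively, by changing one coordinate at a time. These sets are not linked in $E$.

By Carath\'eodory's theorem we can reduce each $X_i$ in turn to at most five letters while keeping the four numbers $\nu(E_z),\nu(E_z')$ fixed. Linear interpolation shows that the colours of $\nu$ are preserved. We restrict all sets and functions to the remaining letters. Along a subsequence they do not depend on $\eps$, and the measures $\nu^\eps$ converge to some $\nu$.

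The pair $(\phi_0,\phi_1,\nu)$ is critical, hence binomial with some $p$ and $a$. Call a letter \emph{heavy} if it has positive measure under $\nu$ and \emph{light} otherwise. Both values of $z$ count as heavy. The set $E_z'$ avoids the wall and $\nu(E_z)=\nu(E_z')\geq1-w_r$. Hence a point with only heavy letters belongs to $E$ exactly if its level is outside $[a,a+s-1]$. It lies in $F$ if its level is at least $a+s$, and in $G$ if its level is less than $a$.

We need two numerical facts. Write $b=b_r$. If $s\geq2$, then
\begin{equation}\label{eq:num}
 2\leq a\leq r-s\quad\text{and}\quad b(j)<b(a-2)+b(a-1)+b(a+s)\ \text{ for } a\leq j\leq a+s-2.
\end{equation}
To see this, put $\pi=b(a-1)=b(a+s-1)$ and note that $\pi\leq w_r/s$. The levels outside $[a-1,a+s-1]$ have probability at least $3/5$. If $a=1$, then~\eqref{eq:tie} and $\binom rs\geq(r/s)^s$ give $rp\leq s$, so $[0,s]$ has probability at least $1/2$, a contradiction. Symmetrically $a+s\leq r$. One tail, say the upper one, has probability at least $3/10$. With $\rho=b(a+s)/\pi<1$, log-concavity gives $\pi\rho/(1-\rho)\geq3/10$. Thus $1/\rho\leq1+2/(3s)$ and $\rho^{-s}<2$. Hence $b(j)\leq\pi\rho^{1-s}<2\pi\rho<\pi+b(a+s)$.

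Let $y$ be an assignment of light letters to a set $I\subset[r]$ of coordinates. Its \emph{section} $E_y$ is the set of completions of $y$ by heavy letters that lie in $E$. If a single light letter has the same section as a heavy letter of its coordinate, give it the type of that letter. Give all other light letters type $0$. Let $E^\circ$ be the set of all points whose level is outside $[a,a+s-1]$. Call $y$ a \emph{defect} if $E_y\neq E^\circ_y$ and no proper restriction of $y$ has this property.

\begin{claim}\label{cl:defect}
Every defect $y$ satisfies $\nu(E_y)<\nu(E_y^\circ)$.
\end{claim}

\begin{proof}
First let $y$ be a single letter, so that $\nu(E_y^\circ)=1-w_r$. We count levels in the other $r$ coordinates. Suppose that a chain contains $x,x'\in E_y$ at levels $j<j'\leq j+s$, where $j\leq a+s-2$ and $j'\geq a$. From $x'$ we reach $F$ by replacing $y$ with a heavy letter of type $1$ and raising $\max\{0,a+s-1-j'\}$ letters of type $0$. From $x$ we reach $G$ by replacing $y$ with a heavy letter of type $0$ and lowering $\max\{0,j-a+1\}$ letters of type $1$. Together these two steps use at most $s$ coordinates, and $x$ and $x'$ agree in all of them. So $F$ and $G$ are linked, a contradiction.

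Consequently, if a chain meets $E_y$ at a level $j\in[a,a+s-2]$, then it misses $E_y$ at all other levels of $[a-2,a+s]$. By~\eqref{eq:num} these levels have probability greater than $w_r$. Every other chain misses $E_y$ throughout one of the two heaviest windows. Hence $\nu(E_y)\leq1-w_r$. By~$(*)$, equality would mean that $y$ has the section of a heavy letter, and then $y$ would not be a defect.

Now let $|I|\geq2$, and count levels in all $r+1$ coordinates. Consider a point whose light letters form a proper restriction of $y$. If its level is at least $a+s$, then it lies in $F$, because we can replace its light letters one by one with heavy letters of the same type without leaving $E$. Likewise it lies in $G$ if its level is less than $a$.

We may assume that $E_y\setminus E_y^\circ$ is not empty. Take any of its points, at level $j\in[a,a+s-1]$. If $y$ has letters of both types, we can raise $a+s-j$ letters of type $0$, or lower $j-a+1$ letters of type $1$, in each case including a light one and using heavy replacements. This links $F$ and $G$. By symmetry we may therefore assume that all letters of $y$ have type $1$.

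If $j>a$, we reach $F$ by raising $a+s-j<s$ letters and replacing one light letter with a heavy letter of type $1$. We reach $G$ by lowering $j-a+1$ other letters, including another light one, which is possible as $a\geq2$ by~\eqref{eq:num}. Again $F$ and $G$ are linked.

So all points of $E_y\setminus E_y^\circ$ have level $a$. Changing one light letter shows that they lie in $G$, and that the points of $E_y$ at level $a+s$ lie in $F$. Thus a chain that gains a point at level $a$ loses its point at level $a+s$. By~\eqref{eq:bin} and~\eqref{eq:tie}, the ratio of the probability lost to the probability gained is $\prod_{i=1}^{|I|-1}\frac{a+s-i}{a-i}>1$.
\end{proof}

Let $\theta=\theta(\eps)$ be the sum of $\nu^\eps(y)$ over all defects $y$, and put $\Delta_z=\nu^\eps(E_z)-\nu^\eps(E_z^\circ)$. Then $\theta\to0$, and an assignment of light letters that properly extends a defect has probability $o(\theta)$. By Claim~\ref{cl:defect} there is a constant $c_1>0$ such that, for small $\eps$,
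\[
 \Delta_z=O(\theta)\qquad\text{and}\qquad \lambda:=-(1-p)\Delta_0-p\Delta_1\geq c_1\theta.
\]
By~\eqref{eq:slope} there is $u=O(\theta)$ with $-u\gamma_z=\Delta_z+\lambda$ for both $z$. Obtain $\tilde\nu$ from $\nu^\eps$ by shifting mass $u$ from a heavy letter of type $0$ to one of type $1$ in the first coordinate. Then
\[
 \tilde\nu(E_z^\circ)=\nu^\eps(E_z)+\lambda+o(\theta)>1-w_r\qquad\text{for }z=0,1.
\]
This also holds if there are no defects. The set $E_z^\circ$ is the complement of the wall of the height function obtained by truncating $(\text{level})-a+1$. These two height functions agree with $\phi_0$ and $\phi_1$ on the support of $\nu$, and $\tilde\nu\to\nu$. For small $\eps$ they therefore form a critical pair with $\tilde\nu$. Its walls have measure less than $w_r$, contrary to Lemma~\ref{lem:critical}.
\end{proof}

\section{Proof of the Main Lemma}\label{sec:main}

Let $C$ be a sufficiently large absolute constant and let $\cch$ be as in Lemma~\ref{lem:main}, with vertex set $V$. In this section $\mu$ denotes the uniform measure on powers of a finite set, and $\beta=s/\sqrt r\leq C^{-1/2}$. In both cases $1-\delta\leq\beta$. The \emph{link} of a $d$-set $D$ is the set of all $f\in V^r$ for which $D\cup f$ is an edge. It has measure greater than $\delta+\eta/2$, and we also view it as an $r$-uniform hypergraph.

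We use two known facts about product spaces. Averaging Harper's inequality~\cite{Harper66} over the cube spanned by two random points shows that every $A\subset V^m$ has an outer vertex boundary of measure $\Omega(\mu(A)(1-\mu(A))/\sqrt m)$. Apply this to the first $s$ neighbourhoods of a random union of sets $P_i\subset V^m$ that are pairwise at distance more than $s$. We obtain, with an absolute constant $c_0$,
\begin{equation}\label{eq:iso}
 \sum_{i\neq j}\mu(P_i)\mu(P_j)\leq\frac{c_0\sqrt m}{s}\Bigl(1-\sum_i\mu(P_i)\Bigr).
\end{equation}
The second fact is small set expansion. It follows from the hypercontractive inequality for product spaces of Keevash, Lifshitz, Long, and Minzer~\cite{KLLM}, which bounds the squared norm of the part of $1_A$ of degree at most $K$ by $2^{O(K)}\kappa^{1/4}\mu(A)$ in the situation below.

\begin{lemma}\label{lem:sse}
For every $\theta\in(0,1)$ there exist $K$ and $\kappa>0$ such that the following holds for all $V$ and $m$. Let $x\in V^m$ be uniform, and obtain $x'$ by resampling each coordinate independently with probability $\theta$. If $A\subset V^m$ has conditional measure at most $\kappa$ whenever at most $K$ coordinates are fixed, then $\PP(x,x'\in A)\leq\mu(A)/2$.\qed
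\end{lemma}

Two vertices $u,v$ of an edge $e$ are \emph{exchangeable} if $e-u+z$ and $e-v+z$ are edges for some $z\notin e$. This notion is related to the switchers of~\cite{LStight}. The steps $(u,v)\to(z,v)\to(z,u)\to(v,u)$ show that transposing $u$ and $v$ in any ordering of $e$ preserves its component. The \emph{classes} of $e$ are the connected components of the exchangeability graph on $e$. Each class may be permuted freely.

We call $e$ an \emph{anchor} of a component $\ccc$ if there is $O\subset e$ with $|O|\geq k/2$ such that $\ccc$ contains all orderings of $e$ that have a block inside $O$. A component with an anchor clearly satisfies~\ref{it:shift}.

\begin{lemma}\label{lem:pack}
Let $S_1,\dots,S_g$ be disjoint sets of at most $s$ positions each, where $g\leq k/(10s)$. Consider a sequence of ordered edges in which every step changes a single position or only positions in one $S_i$. If it starts at an anchor of $\ccc$ and ends at an anchor of $\ccc'$, then $\ccc=\ccc'$.
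\end{lemma}

\begin{proof}
For each of the two anchors choose $s$ positions occupied by its set $O$, so that these two sets and the $S_i$ are pairwise disjoint. Permute the positions so that each of the $g+2$ sets lies in a block. The permuted sequence is a path of adjacent ordered edges from $\ccc$ to $\ccc'$.
\end{proof}

In particular, an edge is an anchor of at most one component.

\begin{lemma}\label{lem:anchors}
For every $d$-set $D$, the tuples $f\in V^r$ for which $D\cup f$ is an anchor have measure at least $9/10$. In case~\ref{case:b}, the anchors of a single component have measure at least $19/20$.
\end{lemma}

\begin{proof}
Let an edge $f$ of the link have classes of sizes $m_1,m_2,\dots$ in the link. Let $n_j$ be the number of vertices outside $f$ that can replace some vertex of the $j$-th class. No vertex does this for two classes. Counting $(r-1)$-sets and $(r+1)$-sets, each shared equally among the edges incident with it, gives
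\[
 \sum_f\sum_j\frac{m_j}{n_j+1}\leq\binom n{r-1}\qquad\text{and}\qquad\sum_f\sum_j\frac{n_j}{m_j+1}\leq\binom n{r+1}.
\]
By the Cauchy--Schwarz inequality,
\[
 \sum_f\sum_j\sqrt{\frac{m_j}{m_j+1}}\leq\Bigl(\sqrt{\frac r{r+1}}+o(1)\Bigr)\binom nr.
\]
The inner sum is $\sqrt{r/(r+1)}$ if there is one class and at least $1.6$ otherwise. Hence the set $W\subset V^r$ of tuples that are not link edges with a single class has measure at most $3(1-\delta)\leq3\beta$. Join two tuples outside $W$ if they share at least $r-s$ vertices, and call the resulting connected components \emph{pieces}.

Next we show that most tuples lie in large pieces. Put $\theta=(300c_0)^{-2}$ and take $K,\kappa$ from Lemma~\ref{lem:sse}. These are absolute constants. A piece $P$ is \emph{small} if $\mu(P)\leq\kappa/2$. Call a point $x$ of a small piece $P$ \emph{special} if $\mu(P\mid x_J)>\kappa$ for some $J$ with $|J|\leq K$. Resampling one coordinate of a point of $P$ gives a point of $P\cup W$, so
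\[
 \mu(P\mid x_{J-i})\geq\mu(P\mid x_J)-\mu(W\mid x_{J-i}).
\]
For a special point $x$ there is therefore a set $I$ with $|I|\leq K$ and $\mu(W\mid x_I)\geq\kappa/(2K)$. Some term of the Efron--Stein decomposition of $1_W$ then has absolute value at least $\kappa/(2^{K+1}K)$ at $x$. By Parseval's identity the special points have measure $O(\beta)$.

Let $Q$ be the set of the remaining points of small pieces, and take $x,x'$ as in Lemma~\ref{lem:sse}. Applying~\eqref{eq:iso} to the resampled coordinates shows that $x$ and $x'$ lie in different pieces with probability at most $3\beta c_0\sqrt{\theta r}/s=1/100$. Lemma~\ref{lem:sse} applies to $P\cap Q$ for each piece $P$. Hence $\mu(Q)\leq\mu(Q)/2+1/100+O(\beta)$, and the small pieces have total measure at most $1/50+O(\beta)$.

Let $u\in D$. For a random $(f,z)\in V^{r+1}$, both $(D\cup f)-u+z$ and $(D\cup f)-f_1+z$ are edges with probability at least $1-2\beta$. So $u$ is exchangeable with $f_1$ for all link edges $f$ outside a set of measure $2\beta$. Let $P$ be a piece that is not small. As $\mu(P)>2\beta$, every $u\in D$ is exchangeable with a vertex of some $f\in P$.

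Fix positions for the vertices of $D$ that leave some block free. All ordered edges $D\cup f$ with $f\in P$ and this placement of $D$ lie in one component. Indeed, $f$ can be permuted freely, and any $s$ of its vertices can be brought into the free block to be replaced. By the previous paragraph the component is unchanged when one vertex of $D$ moves to a free position, as long as some block stays free. Since $r>2s$, such moves connect all placements. So one component $\ccc_P$ contains all orderings of all $D\cup f$, $f\in P$, that have a block inside $f$.

By Markov's inequality, for all link edges $f$ outside a set of measure $6\beta$, the vertex $f_1$ is exchangeable with at least $2d/3$ vertices of $D$. If such an $f$ lies in $P$, then it is contained in a class of $D\cup f$ of size at least $k/2$, and $D\cup f$ is an anchor of $\ccc_P$. This proves the first assertion. In case~\ref{case:b}, inequality~\eqref{eq:iso} shows that one piece has measure $1-O(1/C)$, which gives the second.
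\end{proof}

Put $t=10r$. For a family of components and a $t$-set $T$, call $y\in V^{d-t}$ \emph{poor} if the tuples $f\in V^r$ for which $T\cup y\cup f$ is an anchor of a member of the family have measure less than $1/4$. This property does not depend on the order of $y$.

\begin{lemma}\label{lem:spread}
In case~\ref{case:a} there is a component $\ccc$ such that, for every $t$-set $T$, the tuples that are poor for $\{\ccc\}$ and $T$ have measure at most $1/20$.
\end{lemma}

\begin{proof}
Suppose not. Here asymptotic notation refers to $k\to\infty$ with $r$ fixed and $n$ large in terms of $k$. Fix a $t$-set $T_0$, and weight each component by the measure of the tuples $x\in V^{k-t}$ for which $T_0\cup x$ is one of its anchors. Let every component of weight more than $1/20$ form a family by itself, and divide the others into at most $21$ families of weight at most $1/10$.

For the $j$-th family there is a $t$-set $T_j$ whose poor tuples have measure at least $1/20$. This holds by assumption for a single component, and by Markov's inequality with $T_j=T_0$ for the other families. Choose a collection $\cct$ of $O(1)$ sets of size $t$ that contains all $T_j$ and is connected under changes of one vertex.

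Let $U$ be the set of the last $r$ positions of $V^{k-t}$. Put $g=\lfloor k^{2/3}\rfloor$ and choose further disjoint $r$-sets of positions $U_i^\alpha$ for $i\in[g]$ and $\alpha\in\{0,1\}$. Fix $T\in\cct$, a family $j$, and $\alpha$. Let $F_0$ consist of all $x\in V^{k-t}$ for which $T\cup x$ is an anchor of family $j$. Let $F_i$ consist of all $x$ for which $T\cup x$ is an edge and which differ from a member of $F_{i-1}$ in at most $s$ positions, all in $U_i^\alpha$. These sets increase, so $\mu(F_{i+1}\setminus F_i)\leq1/g$ for some $i<g$. Put $F^\alpha_{T,j}=F_i$.

Call $x$ \emph{exceptional} for $T$ if $T\cup x$ is an edge and, for some $j$ and $\alpha$, the tuple $x$ lies outside $F^\alpha_{T,j}$ but differs from one of its members in at most $s$ positions, all in $U$. The set $F_i$ is invariant under exchanging $U$ with $U^\alpha_{i+1}$. Hence the exceptional tuples have measure $O(1/g)$.

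Take $\eps\leq1/10$ from Lemma~\ref{lem:link}. Call $y\in V^{d-t}$ \emph{good} if, for every $T\in\cct$, the set $T\cup y$ has $d$ elements and the tuples $f$ with $(y,f)$ exceptional for $T$ have measure at most $\eps$. All but an $O(1/g)$-fraction of the tuples $y$ are good.

For good $y$, delete the exceptional tuples from the link of $T\cup y$, and let $K(T,y)$ be the cluster selected by Lemma~\ref{lem:link}. By Lemmas~\ref{lem:link}\,\ref{link:a} and~\ref{lem:anchors}, this cluster contains anchors of measure at least $9/10-1/2-\eps>1/4$. If one of them belongs to family $j$, then
\begin{equation}\label{eq:inside}
 \{y\}\times K(T,y)\subset F^0_{T,j}\cap F^1_{T,j},
\end{equation}
because the cluster contains no exceptional tuple. By Lemma~\ref{lem:pack}, all anchors in the cluster belong to this family, which we denote by $j(T,y)$. In particular, $y$ is not poor for this family and $T$.

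Write $y=(y',y'')$, where $y'$ consists of the entries in the sets $U_i^\alpha$. Let $y$ and $\tilde y$ be good, and suppose that $(T,y)$ and $(\tilde T,\tilde y)$ differ in one vertex of $T$ or in one entry of $y''$. We claim that $j(T,y)=j(\tilde T,\tilde y)$. By Lemma~\ref{lem:link}\,\ref{link:b}, the two clusters are linked by a path that changes only $U$ and the position of the differing vertex. By~\eqref{eq:inside} we can extend one end to an anchor of family $j(T,y)$, using each $U_i^0$ at most once. We can extend the other end to an anchor of family $j(\tilde T,\tilde y)$, using each $U_i^1$ at most once. Lemma~\ref{lem:pack}, applied with $2g+2$ sets, proves the claim.

Since being poor is a symmetric event in $y$, its conditional probability given $y'$ has variance at most $2gr/(d-t)=o(1)$. We can therefore fix $y'$ so that all but an $O(1/g)$-fraction of the tuples $y''$ are good and, for every $j$, at least a $1/40$-fraction of them are poor for family $j$ and $T_j$. As $\sqrt k/g=o(1)$, inequality~\eqref{eq:iso} with $s=1$ shows that a set of good tuples $y''$ of measure $1-o(1)$ is connected under changes of one entry. On this set $j(T,y)$ has a single value $j$ for all $T\in\cct$. None of these tuples is poor for family $j$ and $T_j$, a contradiction.
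\end{proof}

We can now complete the proof of Lemma~\ref{lem:main}. In case~\ref{case:a} take $\ccc$ from Lemma~\ref{lem:spread}. In case~\ref{case:b}, Lemma~\ref{lem:anchors} assigns a component to every $d$-set. If two $d$-sets differ in one vertex, then some $f$ extends both to anchors of their respective components, and these coincide by Lemma~\ref{lem:pack}. So one component $\ccc$ has anchors of measure at least $19/20$ in every link. In both cases~\ref{it:dense} and~\ref{it:shift} follow.

For~\ref{it:space} we follow the approach of~\cite{AFHRRS,FJ}. Feige~\cite{Feige} proved that a sum of $m$ independent non-negative random variables, each with mean at most $1$, is less than $m+1$ with probability at least $1/13$.

Suppose that $|V'|\geq(1-\frac1{100k})n$ and that $E(\ccc)$ has no perfect fractional matching on $V'$. By Farkas' lemma there are weights $\omega\colon V'\to\mathbb R$ with negative sum such that every edge of $E(\ccc)$ inside $V'$ has non-negative weight. Let $T$ consist of the $t$ lightest vertices in case~\ref{case:a}, and of the $d$ lightest vertices in case~\ref{case:b}. Scale $\omega$ so that its average on $T$ is $-1$. Put $\xi=\omega+1$ on $V'\setminus T$ and $\xi=0$ on the rest of $V$. Then $\xi$ is non-negative with mean at most $1$, and $\xi(e\setminus T)\geq k$ for all $e\in E(\ccc)$ with $T\subset e\subset V'$.

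A random tuple of length at most $k$ leaves $V'$ with probability at most $1/100$, and $1/13>1/20+1/100$. In case~\ref{case:b} we thus find such an edge with $\xi(e\setminus T)<r+1\leq k$, a contradiction. In case~\ref{case:a} we find a tuple $y$ in $V'$ that is not poor and has $\xi(y)<d-t+1$. By Markov's inequality there is a tuple $f$ in $V'$ with $\xi(f)\leq10r=t$ for which $T\cup y\cup f$ is an anchor of $\ccc$. Then $\xi(y)+\xi(f)<d+1\leq k$, again a contradiction.\qed

\section{Proof of the Embedding Lemma}\label{sec:embed}

We combine the absorbing method of~\cite{RRS} with sampling, which is used for similar purposes in~\cite{Lang,LSloose}. Suppose that the lemma fails. Then for some $\eta>0$ there are arbitrarily large hypergraphs $\cch$ with $s\mid n$ and $\delta_d(\cch)\geq(\delta+2\eta)\binom nr$ but without a Hamiltonian $\ell$-cycle.

By standard concentration estimates, a random $N$-tuple $R$ of vertices spans a hypergraph with minimum $d$-degree at least $(\delta+\eta)\binom Nr$, with probability tending to $1$ as $N\to\infty$ and $n/N^2\to\infty$. We call such a sample \emph{typical}. For large $N$ it has a component $\ccc(R)$ satisfying~\ref{it:dense}--\ref{it:space}, which we choose independently of the order of $R$.

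A \emph{walk} is a sequence of $s$-tuples in which any $k/s$ consecutive ones form an ordered edge. Its \emph{ends} are its first and last ordered edges. If $x$ and $y$ are adjacent ordered edges, then their concatenation $xy$ is a walk.

\subsection*{Connecting}
Consider an ultraproduct of the counterexamples with its Loeb measures (see~\cite{ES}), and let $\vec E$ be its set of ordered edges. Call a measurable set $A\subset\vec E$ \emph{invariant} if, for every block, it agrees almost everywhere with the intersection of $\vec E$ and a set that does not depend on this block. The invariant sets form a $\sigma$-algebra. Put $\sigma=1/(20k!)$ and partition $\vec E$ into finitely many invariant sets, each of which is an atom or has measure less than $\sigma$. We may take them to be internal.

Almost surely every component of a sample lies in one part. By~\ref{it:dense} and Chebyshev's inequality, the part containing $\ccc(R)$ has measure at least $\sigma$ with probability tending to $1$. So there is an atom $A$ such that, for infinitely many $N$,
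\begin{equation}\label{eq:capture}
 \PP\bigl(R\text{ is typical and }\ccc(R)\subset A\bigr)\geq\sigma/2.
\end{equation}

Join $x,y\in A$ if every tuple that takes each block from $x$ or from $y$ lies in $\vec E$. Then $xy$ and $yx$ are walks. Suppose that $B\subset A$ and $A\setminus B$ both have positive measure. As $B$ is not invariant, for some block $i$ the set of all $(x_{-i},x_i,x_i')$ with $(x_{-i},x_i)\in B$ and $(x_{-i},x_i')\in A\setminus B$ has positive measure. Doubling each of the other blocks by the Cauchy--Schwarz inequality gives a positive measure of joined pairs between $B$ and $A\setminus B$. Likewise every set of positive measure in $A$ contains a positive measure of joined pairs.

It follows that almost every two members of $A$ are connected by a positive measure of walks of some length. Hence, for suitable $L$ and $\rho$, all but an arbitrarily small measure of pairs are connected by a measure at least $\rho$ of walks of some length at most $L$. Keep those $x\in A$ that are connected in this way with more than two thirds of $A$. Any two of them have many common partners.

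Returning to the finite hypergraphs, we obtain for every $\eps>0$ a set $A_\eps\subset A$ with $|A\setminus A_\eps|\leq\eps n^k$ and constants $L_\eps,\rho_\eps>0$ with the following property. For all $x,y\in A_\eps$ there is $L\leq L_\eps$ such that $xzy$ is a walk for at least $\rho_\eps n^L$ tuples $z\in V^L$. We may assume that $A_\eps$ grows as $\eps$ decreases. We use only finitely many such statements, so they hold simultaneously in arbitrarily large counterexamples.

\subsection*{Absorbing}
Fix a large $N$ satisfying~\eqref{eq:capture} and then $\eps_1\ll\sigma N^{-k}$. Let $S$ be any set of $s$ vertices. With probability at least $\sigma/4$ the sample $R$ is typical and avoids $S$, we have $\ccc(R)\subset A_{\eps_1}$, and every vertex of $S$ forms an edge with at least $85\%$ of the $(k-1)$-sets in $R$.

By~\ref{it:dense}, some $u\in R$ has a link of density at least $1/5$ in $E(\ccc(R))$. So for every $v\in R\cup S$ there is a member of $\ccc(R)$ in which $u$ can be replaced by $v$. In particular, the incidence vectors of $E(\ccc(R))$ generate all integer vectors on $R$ whose sum is divisible by $k$.

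Fix $x_0\in\ccc(R)$. Concatenating adjacent ordered edges gives a walk $W$ from $x_0$ to $x_0$ that passes through all of $\ccc(R)$. Construct a second such walk $W'$ that also visits every vertex of $S$ exactly once and passes once from an ordered edge $x$ to its shift, by inserting a copy of the first block of $x$ between them. This is possible by~\ref{it:shift}.

The multiplicity vectors of $W$ and $W'$ on $R$ both have a sum divisible by $k$. Repeating a member of $\ccc(R)$ in a walk adds its incidence vector, so we can make the two vectors equal. Now replace the occurrences of each vertex of $R$ by distinct copies, using the same copies in the ends of both walks. In a blow-up of $R$ this gives an \emph{absorber} for $S$, that is, an $\ell$-path $P$ such that $V(P)\cup S$ spans an $\ell$-path with the same ends.

There are boundedly many isomorphism types of $R\cup S$, even when membership in $A_{\eps_1}$ is recorded. By supersaturation~\cite{Erdos}, there are therefore $\rho>0$ and $L_0$ such that every $S$ has, for some $L\leq L_0$, at least $\rho n^L$ absorbers on $L$ vertices with ends in $A_{\eps_1}$.

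Let $\gamma$ be small in terms of all constants so far, and set aside a random set $Z$ of $\lfloor\gamma n/2\rfloor$ vertices. As in~\cite{RRS}, a random selection gives $O(\gamma n)$ disjoint absorbers outside $Z$ that include at least $\gamma n$ absorbers for every $S$. Connect them greedily outside $Z$. This yields an $\ell$-path $\ccp$ on at most $\sqrt\gamma\,n$ vertices with ends in $A_{\eps_1}$. Without changing its ends, it can absorb any set of at most $\gamma n$ further vertices whose size is divisible by $s$.

\subsection*{Covering}
Let $V'=V\setminus(V(\ccp)\cup Z)$. Take a new $N$ satisfying~\eqref{eq:capture}, large in terms of $\gamma$, and then $\eps_2\ll\eps_1N^{-k}$. Let $\mathcal A$ be the event that $R$ is typical, $\ccc(R)\subset A_{\eps_2}$, and at most $N/(100k)$ vertices of $R$ lie outside $V'$. Then $\PP(\mathcal A)\geq\sigma/4$.

On $\mathcal A$, property~\ref{it:space} gives a perfect fractional matching of $R\cap V'$. Average these matchings conditionally on $\mathcal A$ and multiply by $n/N$. All resulting weights are $O(n^{1-k})$, and the load of $v\in V'$ is $\PP(\mathcal A\mid R_1=v)/\PP(\mathcal A)$. As $\mathcal A$ is symmetric, this ratio has mean $1$ and variance at most $4/(\sigma N)$ over $v\in V$. After scaling down the edges at overloaded vertices, we have a fractional matching in $A_{\eps_2}$ with weights $O(n^{1-k})$ that leaves a total weight of at most $\gamma n/4$ in $V'$ uncovered.

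Apply the weak hypergraph regularity lemma to $A_{\eps_2}$ on $V'$. Since the weights are bounded, we lose an arbitrarily small proportion of the matching by discarding the $k$-tuples of vertex classes that are irregular, sparse, or not distinct. Split the classes into balanced regular $k$-tuples according to the remaining weights.

By a theorem of Erd\H os~\cite{Erdos}, for any constant $M$ each of these tuples can be almost covered by disjoint complete $k$-partite hypergraphs with parts of size $M$ whose transversals all lie in $A_{\eps_2}$. Each such hypergraph is spanned by an $\ell$-path with ends in $A_{\eps_2}$. We obtain at most $n/M$ disjoint $\ell$-paths that cover all but $\gamma n/2$ vertices of $V'$.

With high probability the random set $Z$ contains, for every pair in $A_{\eps_2}$, at least $\frac12\rho_{\eps_2}|Z|^L$ of its connecting tuples. If $M$ is large enough, we can therefore join all our paths, including $\ccp$, greedily into an $\ell$-cycle through $Z$. This cycle misses at most $\gamma n$ vertices, and their number is divisible by $s$. Absorbing them into $\ccp$ gives a Hamiltonian $\ell$-cycle, a contradiction.\qed

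\end{document}
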